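\documentclass[aps,pre,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{Global stability of incoherence for noisy coupled oscillators
with asymmetric frequency distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean-field Kuramoto model with noise strength $D$ and coupling $K$ is
studied for an \emph{arbitrary} frequency distribution. For $K\le 3D$ we prove
that incoherence attracts every solution if and only if it has no unstable
eigenvalue. The constant $3$ is optimal. For the bimodal distribution with
weights $\alpha$, $1-\alpha$ at $\pm\omega_0$, incoherence is globally stable
up to the linear threshold everywhere outside the rectangle $0.45<\alpha<0.55$,
$1/\sqrt2<\omega_0/D<2/\sqrt3$. Inside it, we find an explicit region where the
traveling wave bifurcates backward and this conclusion fails. The proofs rest
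on an explicit Lyapunov functional.
\end{abstract}

\pacs{05.45.Xt, 05.40.-a}
\maketitle

Populations of rhythmic units, as different as fireflies \cite{buck} and
Josephson junctions \cite{wiesen}, adopt a common rhythm when their interaction
is strong enough. The transition is usually located by linearizing about the
disordered state. That calculation does not tell whether a population which is
already synchronized can stay so at a weaker coupling, that is, whether there
is hysteresis. Deciding this requires control of all initial conditions.

The standard model originates with Winfree \cite{winfree} and Kuramoto
\cite{kuramoto}, and noise was included by Sakaguchi \cite{sakaguchi}. For
infinitely many oscillators, the $2\pi$-periodic phase density
$\rho(\theta,t,\omega)$ of those with natural frequency $\omega$ satisfies
\begin{equation}
\partial_t\rho=D\,\partial_\theta^2\rho
-\partial_\theta\big\{[\omega+Kr\sin(\psi-\theta)]\rho\big\},\qquad
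re^{i\psi}=\int\!\!\int_0^{2\pi}e^{i\theta}\rho\,d\theta\,dg(\omega),
\label{fp}
\end{equation}
with $D,K>0$. Here $g$ is any probability measure on the line. We assume no
symmetry, smoothness or moments. The initial datum is any probability measure
on the circle that depends measurably on $\omega$. Incoherence is the solution
$\rho\equiv1/2\pi$. We call it \emph{globally stable} if every solution tends
to it uniformly in $\theta$ and $\omega$. A \emph{traveling wave} (TW) is a
solution $\rho(\theta-\Omega t,\omega)$ with $r>0$, where $\Omega=0$ is allowed.

Strogatz and Mirollo \cite{strog} showed that the linear stability of
incoherence is decided by the roots $\lambda$ of
\begin{equation}
\frac K2\int\frac{dg(\omega)}{\lambda+D-i\omega}=1 .
\label{disp}
\end{equation}
Let $K_c$ be the least coupling for which there is a root with
$\RE\lambda\ge0$. The bifurcations of symmetric bimodal populations were worked
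out in \cite{bns,craw,bps}. Acebr\'on, Bonilla, De Leo and Spigler \cite{abds}
then considered
\begin{equation}
g=\alpha\,\delta_{\omega_0}+(1-\alpha)\,\delta_{-\omega_0},\qquad
0<\alpha<1,\quad\omega_0>0 .
\label{bim}
\end{equation}
They computed $K_c$, concluded from a local expansion that a stable TW branches
off there when $\alpha\ne1/2$, and described the limit $\omega_0\to\infty$ by
formal asymptotics (see also \cite{ab}). Asymmetry has since been explored
without noise \cite{terada} and with Cauchy noise \cite{cauchy}. A local test
for the direction of the branch, valid for general $g$, is given in \cite{ks}.

Global results are scarcer. They are known for identical oscillators
\cite{gpp}, and nonlinear stability has been proved for strong noise \cite{ha}.
The work closest to ours is by Dietert \cite{dietert}. For $D=0$ he proved that
$r$ is square integrable in time whenever
$K\int_0^\infty|\hat g(\xi)|\,d\xi<2$, where $\hat g$ is the Fourier transform
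of $g$. This reaches $K_c$ when $\hat g\ge0$. However, it discards the phase of
$\hat g$, on which the threshold of an asymmetric population depends. We borrow
from \cite{dietert} the observation that the nonlinear terms cancel when the
$n$th harmonic is given weight $1/n$.

Our aim is to turn the local picture of \cite{abds} into a global one, and to
extend it to general distributions. Let $\lambda=i\Omega$ be a root of
(\ref{disp}) at $K=K_c$, and put
\begin{equation}
q=\frac{K_c}{2D}-1,\qquad
L=(1+q)\int\frac{D^2\,dg(\omega)}{[D+i(\Omega-\omega)]^2},\qquad
\tau=\RE\frac{1-L}{1+L}.
\label{qL}
\end{equation}
These numbers come from the linear problem alone. We prove the following.
\begin{enumerate}
\item For every $g$ and every $K\le3D$, four properties are equivalent:
(\ref{disp}) has no root with $\RE\lambda>0$; $K\le K_c$; there is no TW;
incoherence is globally stable. The convergence is exponential if $K<K_c$.
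If the variance of $g$ is at most $D^2/2$, then $K_c\le3D$, so that global
stability holds for all $K\le K_c$. Neither constant, $3$ or $1/2$, can be
increased.

\item For every $g$ with $K_c\le4D$, incoherence is globally stable when
$K<\frac78K_c$. It is globally stable for all $K\le K_c$ provided that
\begin{equation}
q+7\tau\le4 .
\label{crit}
\end{equation}
In both cases the convergence is exponential if $K<K_c$. For $K_c<K\le4D$
there is always a TW.

\item Suppose that $g$ consists of finitely many peaks, that $K_c<4D$, and that
(\ref{crit}) is strict. For $K$ slightly above $K_c$ there is exactly one TW up
to a phase shift, and it is orbitally stable. Every solution converges either
to this wave or to incoherence, whose local stable manifold has codimension
two.

\item For (\ref{bim}) one has $K_c\le4D$, and (\ref{crit}) holds at all points
outside the rectangle
\begin{equation}
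0.45<\alpha<0.55,\qquad 1/\sqrt2<\omega_0/D<2/\sqrt3 .
\label{box}
\end{equation}
At those points statement 3 also applies if $\alpha\neq1/2$. On a nonempty open
subset of the rectangle, given by $\Gamma<0$ in (\ref{Gamma}) below, an
unstable TW exists for $K$ slightly \emph{below} $K_c$.
\end{enumerate}

From now on $D=1$, $k=K/2$, $k_c=K_c/2$ and
$\chi(s)=\int(s-i\omega)^{-1}dg$, so that (\ref{disp}) reads
$k\chi(1+\lambda)=1$. For $\RE s\ge1$ the function $\chi$ is analytic, bounded
by one, and vanishes at infinity. Hence $k_c\ge1$. By continuity of zeros, at
$k=k_c$ there is a root on the imaginary axis and none to its right.

The harmonics $z_n(t,\omega)=\int e^{in\theta}\rho\,d\theta$ obey
\begin{equation}
\dot z_n=n\big[(i\omega-n)z_n+k(Zz_{n-1}-\bar Zz_{n+1})\big],\qquad n\ge1,
\label{modes}
\end{equation}
where $z_0=1$ and $Z=\int z_1\,dg=re^{i\psi}$. Therefore
\begin{equation}
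|z_n(t)|\le e^{-n^2(t-t_0)}|z_n(t_0)|
+nk\int_{t_0}^te^{-n^2(t-s)}r\,\big(|z_{n-1}|+|z_{n+1}|\big)\,ds .
\label{duh}
\end{equation}
Start from $|z_n|\le1$ and $r\le1$. Each use of (\ref{duh}) gains a factor
$1/n$ after an arbitrarily short delay, so
\begin{equation}
|z_n(t,\omega)|\le M_p\,n^{-p}\qquad(t\ge1,\ p=1,2,\dots).
\label{smooth}
\end{equation}
The constants are uniform in $\omega$, in the initial datum, and in $k\le2$.
Inserting (\ref{smooth}) in (\ref{duh}) bounds $\sum_{n\ge1}|z_n(t)|$ by a
constant times $e^{-t}+\int_1^te^{-(t-s)}r(s)\,ds$. It is thus enough to prove
that $r\to0$, or that $r$ decays exponentially.

We now construct the Lyapunov functional. Call $(\sigma,\Omega)$ a
\emph{reference pair} if $\sigma\ge1$ and $\chi(\sigma+i\Omega)$ is real. For
such a pair define $\nu$, $v$, $q\ge0$ and a scalar product by
\begin{equation}
\nu=\frac{\omega-\Omega}{\sigma},\qquad v=\frac1{1-i\nu},\qquad
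\frac1{1+q}=\int v\,dg,\qquad
\langle f,z\rangle=(1+q)\int\bar f z\,dg .
\end{equation}
Set $L=\langle\bar v,v\rangle$ and $\tau=\RE[(1-L)/(1+L)]$. The
\emph{critical pair} $(1,\Omega)$, with $i\Omega$ a root at $K_c$, gives back
(\ref{qL}). Since $|v|^2=\RE v$, we have
\begin{equation}
\|v\|=1,\qquad\langle v,1\rangle=1,\qquad 1-v\perp v,\qquad\|1-v\|^2=q,
\label{gram}
\end{equation}
and the same relations hold for $\bar v$. For $z\in L^2(g)$ write
\[
H=\langle1,z\rangle,\qquad m=\langle v,z\rangle,\qquad
\ell=\langle\bar v,z\rangle,\qquad\eta=z-mv\perp v .
\]
We use only pairs with $q\le1$, and couplings for which
\[
b=\frac{k}{1+q}\le1,\qquad\text{so that}\qquad a=\frac b\sigma\le1 .
\]
The functional is
\begin{equation}
E=\sum_{n\ge1}\frac{P_a(z_n)}{n},\qquad
P_a(z)=\|z\|^2+a\big(|\ell|^2-|m|^2\big).
\label{E}
\end{equation}
Clearly $P_a\ge(1-a)\|z\|^2$. Moreover $P_1=\|\eta\|^2+|\ell|^2$ and
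$\ell=mL+\langle\bar v,\eta\rangle$, so $P_1$ is equivalent to $\|z\|^2$
whenever $L\ne0$.

Let $P_a(\cdot,\cdot)$ be the associated Hermitian form, antilinear in its
first argument. We may differentiate $E$ term by term for $t\ge1$. Indeed,
(\ref{smooth}) holds, $\omega$ drops out of $d|z_n|^2/dt$, and $\omega v$ is
bounded. The nonlinear terms telescope, because
$\RE[\bar ZP_a(z_n,z_{n+1})]=\RE[ZP_a(z_{n+1},z_n)]$, and only
$k\RE[ZP_a(z_1,1)]$ remains. Here $P_a(z,1)=\bar H+a(\bar\ell-\bar m)$ and
$kZ=bH(z_1)$. Next, $i\nu v=v-1$ and $i\nu\bar v=1-\bar v$ give
$\ell(i\nu z)=\ell-H$ and $m(i\nu z)=H-m$. Consequently
\begin{equation}
\RE P_a(z,i\omega z)=-bS,\qquad
S=\RE[\bar H(\ell+m)]-|\ell|^2-|m|^2 .
\label{S}
\end{equation}
Collecting terms, we obtain the exact identity
\begin{gather}
-\tfrac12\dot E=Q_1(z_1)+\sum_{n\ge2}\big[Q_2(z_n)+(n-2)P_a(z_n)\big],
\label{dE}\\
Q_1=P_a+b\big\{S-|H|^2-a\RE[\bar H(\ell-m)]\big\},\qquad Q_2=2P_a+bS .
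\end{gather}
The nonlinear problem is thereby reduced to the signs of two quadratic forms.
In the language of control theory, we need a common quadratic Lyapunov function
for two linear operators \cite{shorten}.

The first sign follows from Bessel's inequality. Put
\[
B_m=\|z\|^2-|m|^2-|H-m|^2,\qquad B_\ell=\|z\|^2-|\ell|^2-|H-\ell|^2 .
\]
By (\ref{gram}), $H-m=\langle1-v,\eta\rangle$, so $|H-m|^2\le q\|\eta\|^2$.
The same argument applies to $\bar v$. Hence
\begin{equation}
B_m\ge(1-q)(\|z\|^2-|m|^2)\ge0,\qquad
B_\ell\ge(1-q)(\|z\|^2-|\ell|^2)\ge0 .
\label{bessel}
\end{equation}
Expanding the squares shows that
\begin{equation}
Q_1=(1-b)P_a+b\Big[\frac{1+a}2B_m+\frac{1-a}2B_\ell\Big]\ge0 .
\label{Q1}
\end{equation}

For the second sign, let $C=2P_1+S$. We have
$2P_a+S=(1-a)(2\|z\|^2+S)+aC$, and also
$2\|z\|^2+S=\|z\|^2+|H|^2+(B_m+B_\ell)/2\ge\|z\|^2$. This gives
\begin{equation}
Q_2\ge2(1-b)P_a+b(1-a)\|z\|^2+ab\,C,\qquad
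Q_2=2(1-a)\|z\|^2+aC\quad\text{if }\sigma=1 .
\label{Q2}
\end{equation}
With $Y=H-m=\langle1-v,\eta\rangle$, the form $C$ can be written as
\begin{equation}
C=2\|\eta\|^2+\RE\big[\overline{(\ell+m)}\,(\ell+Y)\big].
\label{C}
\end{equation}
The last term equals $|\ell+(m+Y)/2|^2-|m-Y|^2/4$. Since
$|m-Y|^2\le\frac87|m|^2+8|Y|^2$ and $|Y|\le\|\eta\|$, a first bound is
\begin{equation}
C\ge-\tfrac27\|z\|^2 .
\label{crude}
\end{equation}

To find the exact sign of $C$, let $x=\RE v$ and
$U=\langle x,z\rangle=(\ell+m)/2$. Then $\langle x,v\rangle=(1+L)/2$ has real
part $\|x\|^2$. As $\langle1,x\rangle=1$ and $\|1\|^2=1+q$, Schwarz's
inequality gives $\|x\|^2\ge1/(1+q)$, that is,
\begin{equation}
\RE L\ge\frac{1-q}{1+q}.
\label{ReL}
\end{equation}
Put $W=2/(1+L)$, so that $\RE W=1+\tau$, and $u=\bar Wx-v$. Direct calculation
yields
\[
\langle u,v\rangle=0,\qquad \|u\|^2=|W|^2\|x\|^2-1=\tau,\qquad
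\langle u,1-v\rangle=W-1,\qquad \langle u,\eta\rangle=WU-m .
\]
The second and third relations and Schwarz's inequality give
$\tau\le\sqrt{\tau q}$, whence
\begin{equation}
0\le\tau\le q .
\label{tauq}
\end{equation}
The vector $f=u+1-v$ satisfies $\|f\|^2=q+3\tau$, and
$\ell+Y=(2-W)U+\langle f,\eta\rangle$. Thus (\ref{C}) becomes
$C/2=\|\eta\|^2+(1-\tau)|U|^2+\RE[\bar U\langle f,\eta\rangle]$, or
\begin{equation}
C=2\big\|\eta+\tfrac12Uf\big\|^2+\tfrac12(4-q-7\tau)\,|U|^2 .
\label{square}
\end{equation}
Condition (\ref{crit}) therefore implies $C\ge0$. It also implies $L\ne0$,
because $L=0$ would give $\tau=1$. If (\ref{crit}) is strict, $C$ vanishes only
when $U=0$ and $\eta=0$, that is, for $z=0$. By (\ref{tauq}), condition
(\ref{crit}) \emph{holds automatically when $q\le1/2$}.

We next show that these signs force $r\to0$. Assume that $P_a$ is equivalent to
$\|z\|^2$ and that $Q_1,Q_2\ge0$. If both forms exceed $c\|z\|^2$ for some
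$c>0$, then (\ref{dE}) makes $E$, and hence $r$, decay exponentially.

In general, (\ref{dE}) shows that
$\int_1^\infty(\|z_3\|^2+\|z_4\|^2)\,dt<\infty$. Fix one $\omega$ for which
$z_3(\cdot,\omega)$ and $z_4(\cdot,\omega)$ are square integrable. At this
$\omega$ each $z_n$ is bounded and Lipschitz in $t$. The function $Z$ is
uniformly continuous, since
$|Z(t)-Z(s)|\le\int\min\{2,(|\omega|+1+2k)|t-s|\}\,dg$. Suppose that
$r(t_j)\ge\varepsilon>0$ with $t_j\to\infty$. Along a subsequence, the
translates by $t_j$ of $Z,z_1,\dots,z_4$ converge locally uniformly. The limits
satisfy (\ref{modes}) for $n=1,2,3$, with $z_3=z_4=0$ and with $Z\neq0$ on an
interval around $t=0$. On that interval the third equation gives $z_2=0$, the
second gives $z_1=0$, and the first gives $Z=0$. This contradiction proves that
$r\to0$.

The stability claims in statement 2 now follow from the critical pair, for
which $a=b=K/K_c$. If $a<1$, (\ref{Q1}) gives $Q_1\ge(1-a)^2\|z\|^2$. By
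(\ref{Q2}) and (\ref{crude}), $Q_2\ge(2-16a/7)\|z\|^2$, which is coercive for
$a<7/8$. Under (\ref{crit}) we have instead $Q_2\ge2(1-a)\|z\|^2$. At $a=1$
both forms are then still nonnegative, and $P_1$ is equivalent to $\|z\|^2$.

For statement 1 we first prove global stability when $k\le\min(k_c,3/2)$. If
$k_c\le3/2$, then $q\le1/2$ and statement 2 applies. If $k_c>3/2$, we need a
different reference pair, obtained by compressing the frequencies. For
$0\le\gamma\le1$ let
\[
F_\gamma(s)=1-\frac32\int\frac{dg(\omega)}{s-i\gamma\omega},\qquad\RE s\ge1 .
\]
This function is continuous in $(\gamma,s)$ and analytic in $s$. It tends to
$1$ as $|s|\to\infty$, uniformly in $\gamma$, because
$|s-i\gamma\omega|\ge\max(1,|s|-|\omega|)$. The only zero of $F_0$ is $s=3/2$,
while $F_1$ has none. By the argument principle, $F_\gamma(1+iy)=0$ for some
$0<\gamma<1$ and some real $y$. Then $(\sigma,\Omega)=(1/\gamma,y/\gamma)$ is a
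reference pair with $\sigma>1$ and $q=1/2$.

With this pair, every $k\le3/2$ has $b\le1$ and $a<1$. Since $C\ge0$,
(\ref{Q2}) gives $Q_2\ge b(1-a)\|z\|^2$. From (\ref{bessel}), (\ref{Q1}) and
$|m|^2+|\ell|^2\le(1+|L|)\|z\|^2$, we get
\[
Q_1\ge\tfrac14\,b\,(1-a)(1-|L|)\,\|z\|^2 .
\]
Here $|L|<1$. Otherwise $v$ and $\bar v$ would be proportional, so $\nu$ would
be constant, and then zero since $\int v\,dg$ is real, contrary to $q=1/2$.
Every solution therefore converges exponentially.

The same pair gives the claim about the variance $V$ of $g$. If $V<\infty$ and
$\nu_0=\int\nu\,dg$, then
\[
1\le\Big|1-\frac{i\nu_0}{1+q}\Big|^2
=\Big|\int\bar v\,[1+i(\nu-\nu_0)]\,dg\Big|^2\le\frac{1+V/\sigma^2}{1+q}.
\]
Hence $k_c>3/2$ forces $V\ge\sigma^2/2>1/2$.

To complete the equivalences, we show that for $k_c<k\le2$ there are both an
unstable root and a TW. The calculation leading to (\ref{dE}) shows that an
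eigenvector $z$ of $z\mapsto(i\omega-1)z+k\int z\,dg$, with eigenvalue
$\lambda$, satisfies
\begin{equation}
(\RE\lambda)\,P_a(z)=-Q_1(z).
\label{eig}
\end{equation}
A root of (\ref{disp}) with $\RE\lambda\ge0$ has the eigenvector
$(1+\lambda-i\omega)^{-1}$. Suppose that some $k'\in(k_c,2]$ had a root
$i\Omega'$. Then $(1,\Omega')$ would be a reference pair with $1+q=k'$. At the
coupling $k_c$ it would give $a=b<1$ and $Q_1>0$, and (\ref{eig}) would exclude
the critical root. So no root lies on the axis for $k\in(k_c,2]$, and the
number of unstable roots is constant on this interval. That number is positive.
Indeed, $k_c\chi'(1+i\Omega)=-L$, so the critical root moves according to
\begin{equation}
k_c\,\frac{d\lambda}{dk}=\frac1L ,
\label{speed}
\end{equation}
and $\RE L>0$ by (\ref{ReL}), as $q<1$.

The wave is found from a winding number, as in the Nyquist--Penrose method
\cite{penrose}. Let $\zeta_n(h,\nu)$ be the harmonics of the stationary density
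on the circle for unit diffusion and drift $\nu-2h\sin\theta$. They are
continuous in $(h,\nu)$, vanish at $h=0$, and satisfy
$(1-i\nu)\zeta_1=h(1-\zeta_2)$. For $h\ge0$ and real $y$ set
\[
G(h,y)=1-k\int\frac{1-\zeta_2(h,\omega-y)}{1-i(\omega-y)}\,dg .
\]
For $h>0$ we have $G=1-(k/h)\int\zeta_1\,dg$, so a zero of $G$ is a TW with
$Z=(h/k)e^{iyt}$. The function $G$ is continuous and tends to $1$ as
$|y|\to\infty$, uniformly in $h$. The curve $G(0,y)=1-k\chi(1+iy)$ avoids the
origin and winds around it, because there are unstable roots. The curve
$G(2k,y)$ does not wind, because $|G(2k,y)-1|\le1/2$. Hence $G$ vanishes for
some $0<h<2k$. A TW rules out global stability. This proves statements 1 and 2,
apart from the optimality of the constants, which is shown below.

We turn to the bifurcation at $K_c$, assuming finitely many peaks and $q<1$.
Then (\ref{fp}) is a semilinear parabolic system, which we consider in the
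Sobolev space $H^1$ of the circle. Take the critical pair and $a=b=1$. By
(\ref{bessel}) and (\ref{Q1}), $Q_1\ge(1-q)\|\eta\|^2$. So (\ref{eig}) shows
that $v$ is the only eigenvector with $\RE\lambda\ge0$. Its eigenvalue
$i\Omega$ is simple since $L\ne0$. The harmonics $n\ge2$ are linearly damped,
and the center space has real dimension two.

The center manifold theorem \cite{henry,hi} now provides, for $K$ near $K_c$, a
two-dimensional, locally invariant, rotationally symmetric manifold. It also
provides a ball $\mathcal U$ around incoherence, independent of $K$ and as small
as we wish, such that any solution remaining in $\mathcal U$ approaches a
solution on that manifold exponentially. Use $A=\ell(z_1)/L$ as coordinate. At
$K_c$, (\ref{modes}) gives on the manifold
\[
z_1=Av+O(|A|^3),\qquad z_2=A^2\phi+O(|A|^4),\qquad\phi=\frac{v}{2-i\nu},
\]
together with
$d\ell(z_1)/dt=i\Omega\,\ell(z_1)-\overline{H(z_1)}\,\ell(z_2)$. We recover the
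usual amplitude equation \cite{bns,craw},
\begin{equation}
\dot A=A\big[\lambda(K)-\beta|A|^2+O(|A|^4+|K-K_c||A|^2)\big],\qquad
\beta=\frac{\ell(\phi)}L=1-\frac{1-k_c\chi(2+i\Omega)}{L}.
\label{amp}
\end{equation}
The last expression follows from $v\phi=v^2-v+(2-i\nu)^{-1}$. By symmetry, a
circle on which $|A|$ stays constant is a TW. If $\RE\beta<0$, then
(\ref{speed}) and (\ref{amp}) give an unstable TW for $K$ slightly below $K_c$.

The sign of $\RE\beta$ is controlled by the same form $C$. Since
$P_1(v,\phi)=\bar L\,\ell(\phi)$ and $v=(2-i\nu)\phi$, Eq.~(\ref{S}) yields
\begin{equation}
|L|^2\RE\beta=\RE P_1\big(\phi,(2-i\nu)\phi\big)=C(\phi).
\end{equation}
If (\ref{crit}) is strict, then $\RE\beta>0$. For $K$ slightly above $K_c$, all
small nonzero solutions of (\ref{amp}) then tend to a single stable circle, on
which
\begin{equation}
r^2\sim\frac{\RE(1/L)}{k_c^2\,\RE\beta}\,\frac{K-K_c}{K_c}.
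\label{r2}
\end{equation}

Statement 3 follows once every solution is shown to enter $\mathcal U$ and stay
there. The probability densities obeying all the bounds (\ref{smooth}) form a
compact set $\mathcal K$, which contains every solution for $t\ge1$. At
$K=K_c$, the value $E(t)$ depends continuously on the initial point in
$\mathcal K$ and decreases to zero. By Dini's theorem it does so uniformly. In
view of (\ref{smooth}), there is a time $T$ at which the flow has carried
$\mathcal K$ into the ball of half the radius of $\mathcal U$. By continuous
dependence, the time-$T$ map sends $\mathcal K$ into $\mathcal U$ for all $K$
close to $K_c$. Every solution thus lies in $\mathcal U$ for all $t\ge1+T$, and
converges to the TW or to incoherence. For $K>K_c$ incoherence is hyperbolic
with two unstable directions, which completes the proof.

For the bimodal distribution (\ref{bim}) everything is explicit. With
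$\delta=2\alpha-1$ we have $\chi(s)=(s+i\delta\omega_0)/(s^2+\omega_0^2)$. The
coupling $k=1+q$ has the root $i\Omega$ exactly when
\begin{equation}
\Omega^2=\omega_0^2-q,\qquad(1-q)\,\Omega=(1+q)\,\delta\omega_0 .
\label{line}
\end{equation}
The function $\frac{1-q}{1+q}\sqrt{1-q/\omega_0^2}$ decreases from $1$ to $0$
on $0\le q\le\min(1,\omega_0^2)$. It therefore equals $|\delta|$ at exactly one
$q$ in this range. We saw that a coupling $k\le2$ with an imaginary root must
be $k_c$, so $K_c=2(1+q)\le4$. This is the boundary found in \cite{abds}.

At $k_c$ the dispersion function factorizes,
\[
1-k_c\chi(s)=\frac{(s-1-i\Omega)(s-q+i\Omega)}{s^2+\omega_0^2},
\]
and therefore
\begin{equation}
L=\frac{1-q+2i\Omega}{1+q+2i\Omega},\qquad
\tau=\frac{q}{1+4\Omega^2},\qquad
1-k_c\chi(2+i\Omega)=\frac{2-q+2i\Omega}{4+q+4i\Omega}.
\label{explicit}
\end{equation}
Condition (\ref{crit}) becomes
\begin{equation}
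(4-q)\,\Omega^2\ge2q-1 .
\label{good}
\end{equation}
Where it fails, $1/2<q\le1$ and $\Omega^2<(2q-1)/(4-q)\le1/3$. Then
(\ref{line}) gives $1/2<\omega_0^2<4/3$ and
\[
\delta^2=\frac{(1-q)^2}{(1+q)^2}\,\frac{\Omega^2}{q+\Omega^2}
\le\frac{(1-q)^2(2q-1)}{(1+q)^2(6q-1-q^2)}
\le\frac{1/27}{(9/4)(7/4)}<\frac1{100}.
\]
So (\ref{good}) can fail only inside (\ref{box}). If $\alpha\ne1/2$, then $q<1$
and $\Omega\neq0$, and the same estimates place the equality case of
(\ref{good}) inside (\ref{box}) too.

Finally, for $q<1$, inserting (\ref{explicit}) in (\ref{amp}) gives
\begin{equation}
\RE\beta=\frac{2\Gamma}{|4+q+4i\Omega|^2\,|1-q+2i\Omega|^2},\qquad
\Gamma=16\Omega^4+4(5+q+q^2)\,\Omega^2+(4+q)(1-q)(1-2q).
\label{Gamma}
\end{equation}
The inequality $\Gamma<0$ requires $1/2<q<1$, and there the TW bifurcates
backward. It holds for $\alpha=1/2$ and $1/2<\omega_0^2<1$, where $\Omega=0$
and $q=\omega_0^2$, and hence on a neighborhood of that segment. This proves
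statement 4. On the segment, $K_c=2(1+\omega_0^2)$ comes arbitrarily close to
$3$, and the variance $\omega_0^2$ comes arbitrarily close to $1/2$. The two
constants in statement 1 are therefore optimal.

These formulas can be compared with the earlier local results. For
$\alpha=1/2$, the sign change of $\Gamma$ at $\omega_0=D/\sqrt2$, $K=3D$ is the
point where the stationary branch turns subcritical \cite{bns}. Statement 1
shows that no frequency distribution produces such a turn at a smaller
coupling. For $\alpha<1/2$ and $\omega_0\to\infty$ we find
$K_c\to2/(1-\alpha)$, $L\to1$ and $\beta\to1/2$. Then (\ref{r2}) becomes
$r^2\sim(1-\alpha)^2[K(1-\alpha)-2]$, as in \cite{abds}. The weights
$\alpha=0.3$ and $0.4$ used in that paper are covered by statements 2--4 at
every $\omega_0$.

The remaining weight used there, $\alpha=0.49$, behaves differently. At
$\omega_0^2=200/297$, Eq.~(\ref{line}) is solved by $q=2/3$ and
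$\Omega^2=2/297$, and
\[
\Gamma=\frac{64}{297^2}+\frac{40}{243}-\frac{14}{27}<0 .
\]
The wave that branches off at $K_c=10D/3$ is then unstable. The conclusion of
\cite{abds} that the branch is stable must accordingly exclude the region
$\Gamma<0$.

To conclude, linear stability of incoherence implies global stability for every
frequency distribution when $K\le3D$, and this range cannot be enlarged. For
two peaks, a weight $\alpha\le0.45$ or $\alpha\ge0.55$ removes every competing
state below threshold at all separations. The TW then governs the whole
dynamics just above threshold. We have not decided whether global stability
extends to $K_c$ in the part of (\ref{box}) where (\ref{good}) fails and
$\Gamma\ge0$. Wherever (\ref{good}) fails, we have proved it for $K\le3D$ and
for $K<\frac78K_c$. The exact global threshold there, and the global dynamics
well above $K_c$, are left for future work.

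\end{document}
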